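\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amssymb, hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}

\title{Legendre's sieve and its error term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the trivial bound $2^{\omega(n)-1}$ for the error term in Legendre's sieve has the correct order of magnitude for almost all $n$, and that the ratio of the largest error to this bound has a limiting distribution. When $n$ is the product of the first $k$ primes the ratio tends to $0$, but it is at least $\exp(-O(k/(\log k)^2))$. We also obtain the second term in the maximal order, both of this error and of the coefficients of cyclotomic polynomials, sharpening results of Erd\H os and Vaughan.
\end{abstract}

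\maketitle

\section{A short history of the problem}

Our subject is the number of integers up to $x$ that are coprime to a given $n>1$,
\[
\phi(x,n):=\#\{1\leq a\leq x:\ (a,n)=1\}=\sum_{d|n}\mu(d)\Big\lfloor \frac xd\Big\rfloor .
\]
Dropping the integer parts in this formula of Legendre produces an error
\[
E_n(x):=\phi(x,n)-\frac{\phi(n)}n\,x=-\sum_{d|n}\mu(d)\psi(x/d),\quad\text{where } \psi(t):=t-\lfloor t\rfloor-\tfrac12 .
\]
The last sum has $2^{\omega(n)}$ terms with $\mu(d)\ne0$, where $\omega(n)$ counts the distinct prime factors of $n$. So if
\[
\Delta(n):=\sup_{x\geq 0}|E_n(x)|\quad\text{and}\quad \delta(n):=\frac{\Delta(n)}{2^{\omega(n)-1}}
\]
then $\delta(n)\leq 1$. For most $x$ there is square root cancellation, since Franel's identity $\int_0^1\psi(at)\psi(bt)dt=(a,b)^2/12ab$ gives
\begin{equation}\label{eq:meansq}
\frac1n\int_0^nE_n(x)^2dx=\frac{2^{\omega(n)}}{12}\cdot\frac{\phi(n)}n .
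\end{equation}
The problem is to decide how much cancellation remains at the worst $x$.

Erd\H os asked whether $\delta(n)\to0$ as $\omega(n)\to\infty$, and in 1951 Vijayaraghavan \cite{Vi} showed that the answer is no. Lehmer \cite{Le} gave a simple example: if every prime factor of a squarefree $n$ is $\equiv-1\pmod q$, then taking $x=n/q$ yields $\delta(n)\geq1-2/q$. The extreme values were studied further by Codec\`a and Nair \cite{CN}. The integers in these examples have specially chosen prime factors. To our knowledge the question has remained open in the two cases that arise most naturally, when $n$ is a typical integer and when $n$ is the product of all of the primes up to some point. We will answer it in both cases.

For almost all $n$, \eqref{eq:meansq} and the trivial bound place $\Delta(n)$ between $(\log n)^{\frac12\log2+o(1)}$ and $(\log n)^{\log 2+o(1)}$. It is the trivial bound that gives the true order.

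\begin{cor}\label{cor:normal}
There is a distribution function $D$, with $D(0)=0$ and $0<D(t)<1$ for $0<t<1$, such that $\{n:\ \delta(n)\leq t\}$ has density $D(t)$ whenever $D$ is continuous at $t$. In particular if $\eta(n)\to0$, no matter how slowly, then
\[
\eta(n)2^{\omega(n)}\leq\Delta(n)\leq2^{\omega(n)-1}\quad\text{for almost all } n .
\]
\end{cor}

This will follow from Theorem \ref{thm:main}, which shows that $\delta(n)$ is usually determined, up to a factor close to $1$, by the small prime factors of $n$. The reason is that $e>2$. The $j$th prime factor of a typical integer has size roughly $\exp(e^j)$ (see \cite[Chapter 1]{HT}), whereas only $\exp(O(2^j))$ values of that prime can create a new linear relation, with small coefficients, between the divisors. In the absence of such relations a Riesz product makes the terms reinforce one another, as in the theory of Sidon sets \cite{Ru}.

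For $P(z):=\prod_{p\leq z}p$ the answer to the question is yes, though the saving is far smaller than \eqref{eq:meansq} might suggest.

\begin{prop}\label{prop:primorial}
If $k=\pi(z)\to\infty$ then
\[
\exp\bigg(-\Big(\frac{\pi^2}8+o(1)\Big)\frac k{(\log k)^2}\bigg)\leq\delta(P(z))\ll\frac1{(\log k)^{1/7}} .
\]
\end{prop}

Thus the largest error in the sieve of Eratosthenes is $2^{k-o(k)}$, and is also $o(2^k)$. We have not been able to close the gap between the two bounds. At the end of section 3 we explain why a matching upper bound would be difficult to prove.

Lehmer's example comes from a Dirichlet character that equals $-1$ at each prime factor of $n$. For our lower bound we use the character $p\mapsto p^{it}$ with $t$ close to $\pi/\log z$, which is nearly $-1$ at almost every prime $p\leq z$.\footnote{The advantage of using primes of almost the same logarithmic size was exploited by Erd\H os \cite{Er}. A related phenomenon underlies the oscillation theorems for sifting functions in \cite{FGHM}.} The same choice applies to $A(n)$, the largest absolute value of a coefficient of the cyclotomic polynomial $\Phi_n$.

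\begin{prop}\label{prop:cyclo}
If $k=\pi(z)\to\infty$ then
\[
\log A(P(z))\geq2^k\exp\bigg(-\Big(\frac{\pi^2}8+o(1)\Big)\frac k{(\log k)^2}\bigg).
\]
\end{prop}

Bateman \cite{Ba} proved that $\log A(n)\leq2^{\omega(n)-1}\log n$. Erd\H os \cite{Er} showed that $\log\log A(n)>c\log n/\log\log n$ infinitely often, for some $c>0$, and Vaughan \cite{Va} obtained the best possible constant $c=\log2$. We can now give the next term.

\begin{cor}\label{cor:max}
Both $\log\max_{1<n\leq x}\Delta(n)$ and $\log\log\max_{n\leq x}A(n)$ equal
\[
\log2\cdot\frac{\log x}{\log\log x}\bigg(1+\frac1{\log\log x}+O\Big(\frac1{(\log\log x)^2}\Big)\bigg).
\]
\end{cor}

For comparison, a construction that uses only the primes at which a fixed quadratic character equals $-1$ cannot do better than $(1-\log2)/\log\log x$ in the second term.

\section{Linear relations between divisors}

As $\Delta(n)$ depends only on the set of primes dividing $n$, it suffices to work with squarefree $n$. For these we define
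\[
G_n(\theta):=\sum_{d|n}\mu(d)\psi(d\theta).
\]
If $n>1$ then $E_n(n\theta)=-\mu(n)G_n(\theta)$, and so $\Delta(n)=\sup|G_n|$. We use this to define $\Delta(1)=\frac12$ and $\delta(1)=1$. Note that $\Delta(n)\geq\frac12$ for all $n$, since $E_n$ jumps by $1$ at $x=1$. If $mr$ is squarefree then
\begin{equation}\label{eq:split}
G_{mr}(\theta)=\sum_{d|r}\mu(d)G_m(d\theta),\quad\text{and therefore}\quad\delta(mr)\leq\delta(m).
\end{equation}
We write $e(t)=e^{2\pi it}$, and $\|t\|$ for the distance from $t$ to the nearest integer.

Let $H\geq2$ be an integer. We call $r$ \emph{$H$-independent} if it is squarefree and the only solution to
\[
\sum_{d|r}c_d\,d=0\quad\text{in integers }|c_d|\leq H
\]
has every $c_d=0$. For such $r$ the inequality in \eqref{eq:split} is close to an equality.

\begin{lemma}\label{lem:riesz}
If $mr$ is squarefree and $r$ is $H$-independent then
\[
\delta(mr)\geq\big(1-3(m^2/H)^{1/3}\big)\,\delta(m).
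\]
\end{lemma}

\begin{proof}
Let $\rho=(m^2/H)^{1/3}$, which we may assume is $<1$. The function $G_m$ has period $1$ and is right continuous. Between consecutive multiples of $1/m$ it is linear, with slope $\pm\phi(m)$, and satisfies $G_m(-u)=-G_m(u)$. Hence $\Delta(m)$ is the limit of $G_m$ at an endpoint of one of these open intervals, and $G_m\geq\Delta(m)-\rho$ at the points of that interval within $\rho/m$ of that endpoint. So there is a real number $v$ such that, for either choice of sign,
\begin{equation}\label{eq:near}
\pm G_m(u)\geq\Delta(m)-\rho\quad\text{whenever}\quad\|u\mp v\|<\rho/2m .
\end{equation}

Let $F(u)=\sum_{|h|<H}(1-|h|/H)e(hu)\geq0$ be Fej\'er's kernel, and put
\[
W(\theta):=\prod_{d|r}F(d\theta-\mu(d)v).
\]
Expanding the product and using that $r$ is $H$-independent, we find that
\[
\int_0^1W(\theta)d\theta=1\quad\text{and}\quad\int_0^1W(\theta)\,e(d\theta-\mu(d)v)\,d\theta=1-\frac1H\ \text{ for each } d|r,
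\]
since in each case exactly one term has frequency $0$. Now $1-\cos2\pi u\geq8\|u\|^2$. So, for the probability measure $W(\theta)d\theta$, the set on which $\|d\theta-\mu(d)v\|\geq\rho/2m$ has measure at most $m^2/2\rho^2H=\rho/2$. We use $|G_m|\leq\Delta(m)$ on this set and \eqref{eq:near} elsewhere, to obtain
\[
\int_0^1W(\theta)\mu(d)G_m(d\theta)\,d\theta\geq\Delta(m)-\rho-\rho\Delta(m)\geq(1-3\rho)\Delta(m),
\]
as $\Delta(m)\geq\frac12$. Summing over $d|r$ and using \eqref{eq:split} gives $\Delta(mr)\geq(1-3\rho)2^{\omega(r)}\Delta(m)$.
\end{proof}

Next we show that integers without small prime factors are usually $H$-independent. We need the standard bound (see \cite[Theorem 01]{HT})
\begin{equation}\label{eq:HT}
\sum_{b\leq x}f(b)\ll\frac x{\log x}\exp\bigg(\sum_{p\leq x}\frac{f(p)}p\bigg),
\end{equation}
which holds uniformly for $x\geq 2$ and multiplicative $f$ with $0\leq f\leq2$ on prime powers.

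\begin{lemma}\label{lem:indep}
If $x\geq y\geq3H$ then the number of integers $b\leq x$ with $(b,P(y))=1$ that are not $H$-independent is
\[
\ll\frac x{\log y}\bigg(\frac{\log H}{\log y}\bigg)^{1/2}.
\]
\end{lemma}

\begin{proof}
Only $O(x/y)$ of these $b$ fail to be squarefree. Write any other as $p_1\cdots p_s$ with $y<p_1<\dots<p_s$. Let $j\geq1$ be minimal such that $p_1\cdots p_j$ is not $H$-independent, and let $u=p_1\cdots p_{j-1}$. Then
\[
\sum_{d|u}c_d\,d+p_j\sum_{d|u}c'_d\,d=0
\]
for some $2^j$ integers $c_d,c_d'\in[-H,H]$, not all zero. The second sum is non-zero, for otherwise both sums vanish and $u$ is not $H$-independent. Therefore $p_j$ is determined by $u$ and the coefficients. So, given $u$, the number of possibilities for $p_j$ is at most
\[
(2H+1)^{2^j}\leq z_j^{1/2},\quad\text{where } z_j:=(3H)^{2^{j+1}}.
\]

Suppose first that $p_j\leq z_j$, so that $z_j>y$ and $b$ has at least $j$ prime factors in $(y,z_j]$. We apply \eqref{eq:HT} with $f(p^a)=0$, $\frac32$ or $1$ according as $p\leq y$, $y<p\leq z_j$ or $p>z_j$. The number of such $b$ is then
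\[
\ll\Big(\frac23\Big)^j\frac x{\log y}\bigg(\frac{\log z_j}{\log y}\bigg)^{1/2}\ll\Big(\frac{2\sqrt2}3\Big)^j\frac x{\log y}\bigg(\frac{\log H}{\log y}\bigg)^{1/2}.
\]
Since $2\sqrt2<3$, the sum over $j$ is acceptable.

Now suppose that $p_j>z_j$, and that $Z<p_j\leq2Z$ where $Z=2^iy$ for some $i\geq0$. The prime factors of $u$ lie in $(y,2Z]$, and for each $u$ there are at most $(2Z)^{1/2}$ possibilities for $p_j$. As $b$ is a multiple of $up_j$, the number of such $b$ is at most
\[
\frac{x(2Z)^{1/2}}Z\prod_{y<p\leq2Z}\Big(1+\frac1p\Big)\ll\frac x{Z^{1/2}}\cdot\frac{\log Z}{\log y}.
\]
The sum over $i$ is $O(x/y^{1/2})$, which is also acceptable.
\end{proof}

Let $n_y:=(n,P(y))$ and $V(y):=\prod_{p\leq y}(1-1/p)$. If $m|P(y)$ then the integers with $n_y=m$ have density $V(y)/\phi(m)$. We model this by selecting each prime $p$ independently with probability $1/p$, and letting $\mathbf n_y$ be the product of the selected primes $\leq y$. Then $\Prob(\mathbf n_y=m)=V(y)/\phi(m)$ as well.

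\begin{theorem}\label{thm:main}
For every $\epsilon>0$ there exists $w$ such that
\[
(1-\epsilon)\,\delta(n_w)\leq\delta(n)\leq\delta(n_w)
\]
for all integers $n$ outside a set of upper density at most $\epsilon$.
\end{theorem}

\begin{proof}
The upper bound always holds, by \eqref{eq:split}. For the lower bound we may assume that $\epsilon<\frac12$, and it suffices to obtain an exceptional set of upper density $O(\epsilon)$. Let $\gamma=\epsilon^2$ and $H=\lfloor y^\gamma\rfloor$. Choose $y_0$ so that $2\leq H\leq y/3$ and $3(y^{\gamma/2}/H)^{1/3}\leq\epsilon$ for all $y\geq y_0$.

We claim that if $y\geq y_0$, and $m\leq y^{\gamma/4}$ is squarefree, then
\begin{equation}\label{eq:class}
\{n:\ n_y=m,\ \delta(n)<(1-\epsilon)\delta(m)\}\ \text{ has upper density }\ll\epsilon\,\frac{V(y)}{\phi(m)},
\end{equation}
with an absolute implied constant. Write $n=ab$, where $a$ has the same prime factors as $m$ and $(b,P(y))=1$. If $b$ is $H$-independent then $\delta(n)=\delta(mb)\geq(1-\epsilon)\delta(m)$ by Lemma \ref{lem:riesz}. For each $a\leq x/y$, Lemma \ref{lem:indep} shows that there are $\ll\epsilon V(y)x/a$ other values of $b\leq x/a$, and $\sum_a1/a=1/\phi(m)$. If $ab\leq x$ and $a>x/y$ then $b=1$, which accounts for only $o(x)$ integers. This proves \eqref{eq:class}.

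It remains to find a suitable $y$ for most $n$. For every $y\geq2$ we have
\[
\Prob(\mathbf n_y\leq y^{\gamma/5})=V(y)\sum_{m\leq y^{\gamma/5}}\frac{\mu^2(m)}{\phi(m)}\geq V(y)\log(y^{\gamma/5})\gg\gamma .
\]
Hence, with positive probability, $\mathbf n_y\leq y^{\gamma/5}$ for infinitely many integers $y$. The event
\[
\liminf_{y\to\infty}\frac{\log\mathbf n_y}{\log y}\leq\frac\gamma5
\]
therefore has positive probability. It is unaffected by altering the selection at finitely many primes, so has probability $1$ by Kolmogorov's zero-one law. Thus there exists $w$ such that, for all $n$ outside a set of density $\leq\epsilon$, some integer $y\in[y_0,w]$ satisfies $n_y\leq y^{\gamma/4}$.

We partition these $n$ according to the least such $y$ and the value of $m=n_y$. Since $n_y$ determines $n_{y'}$ for all $y'\leq y$, this gives finitely many disjoint sets, each of the form $\{n:\ n_y=m\}$. Their densities sum to at most $1$. So, by \eqref{eq:class}, after removing a set of upper density $O(\epsilon)$ we have
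\[
\delta(n)\geq(1-\epsilon)\delta(n_y)\geq(1-\epsilon)\delta(n_w).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:normal}]
By \eqref{eq:split}, $\delta(\mathbf n_w)$ decreases to a limit $\delta_\infty$ as $w\to\infty$. Let $D(t)=\Prob(\delta_\infty\leq t)$ and $S_t=\{n:\ \delta(n)\leq t\}$. The lower density of $S_t$ is at least $\Prob(\delta(\mathbf n_w)\leq t)$ for every $w$, and so at least $\Prob(\delta_\infty<t)$. By Theorem \ref{thm:main} its upper density is at most $\epsilon+D(t/(1-\epsilon))$ for every $\epsilon\in(0,1)$, and so at most $D(t)$. These bounds agree where $D$ is continuous.

Let $\epsilon<\frac12$, with $w$ as in Theorem \ref{thm:main}. Since $\delta(n_w)\geq2^{-\pi(w)}$, the upper density of $S_t$ is at most $\epsilon$ when $t=2^{-\pi(w)-1}$. Therefore $D(0)\leq\Prob(\delta_\infty<t)\leq\epsilon$, and so $D(0)=0$. The upper density of $S_t$ thus tends to $0$ with $t$, which gives the last assertion of the corollary.

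Finally let $0<t<1$. If $\epsilon<1-t$ is sufficiently small then \eqref{eq:class}, with $m=1$, shows that $\delta(n)\geq1-\epsilon$ on a set of lower density $c>0$. Hence $\Prob(\delta(\mathbf n_w)\geq1-\epsilon)\geq c$ for all $w$, and so $D(t)\leq1-c$. By Proposition \ref{prop:primorial}, which is proved independently below, there exists $z$ with $\delta(P(z))\leq t$. Then $D(t)\geq\Prob(\mathbf n_z=P(z))>0$.
\end{proof}

\section{Sieving by all of the primes up to $z$}

From now on $z$ is large, $P=P(z)$ and $k=\pi(z)$, so that $\log z\sim\log k$ and $\log P\sim z$. We put
\[
s=\sigma+it,\quad\text{where }\ \sigma=\frac1{\log P}\ \text{ and }\ t=\frac\pi{\log z-1}.
\]

\begin{lemma}\label{lem:product}
We have
\[
\prod_{p\leq z}|1-p^{-s}|\geq2^k\exp\bigg(-\Big(\frac{\pi^2}8+o(1)\Big)\frac k{(\log k)^2}\bigg).
\]
\end{lemma}

\begin{proof}
As $|1-p^{-s}|^2=(1-p^{-\sigma})^2+p^{-\sigma}|1-p^{it}|^2$ and $P^\sigma=e$, the product is at least $e^{-1/2}\prod_{p\leq z}|1-p^{it}|$. Now
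\[
|1-p^{it}|=2\sin\big(\tfrac t2\log p\big)=2\cos u_p,\quad\text{where } u_p=\tfrac t2\big(\log(z/p)-1\big).
\]
If $p\leq\sqrt z$ then this is $\gg1/\log z$, so these primes contribute $O(\sqrt z)$ to $\sum_p\log\cos u_p$. For the other primes $|u_p|\leq1$, so $\log\cos u_p=-u_p^2/2+O(u_p^4)$. By the prime number theorem and partial summation,
\[
\sum_{\sqrt z<p\leq z}(\log(z/p)-1)^j\sim k\int_0^1(\log(1/v)-1)^jdv\quad\text{for } j=2,4.
\]
The integral equals $1$ when $j=2$, and so $\sum_{p\leq z}\log\cos u_p\sim-kt^2/8$.
\end{proof}

\begin{proof}[Proof of the lower bound in Proposition \ref{prop:primorial}]
For $\operatorname{Re}(w)>1$ we have
\[
\int_1^\infty E_P(x)\frac{dx}{x^{w+1}}=\frac{\zeta(w)}w\prod_{p\leq z}(1-p^{-w})-\frac{V(z)}{w-1}.
\]
Since $E_P$ is bounded, this remains true for $\operatorname{Re}(w)>0$ by analytic continuation. We take $w=s$, which tends to $0$, so that $\zeta(s)\to-\frac12$. The integral is at most $\Delta(P)/\sigma$ in absolute value, and therefore
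\[
\prod_{p\leq z}|1-p^{-s}|\ll\Delta(P)\log P .
\]
The bound now follows from Lemma \ref{lem:product}.
\end{proof}

For the upper bound let $\mathbb E$ denote the average over the divisors $d$ of $P$, so that
\begin{equation}\label{eq:avg}
\delta(P)=2\sup_\theta|\mathbb E\,\mu(d)\psi(d\theta)|.
\end{equation}
We first show that $\psi$ can be replaced here by an average of its dilates by primes.

\begin{lemma}\label{lem:dilate}
Suppose that $w_p\geq0$ with $\sum_{p\leq z}w_p=1$, and let $g(\alpha)=\sum_{p\leq z}w_p\psi(p\alpha)$. Then, uniformly in $\theta$,
\[
\mathbb E\,\mu(d)\psi(d\theta)=-\mathbb E\,\mu(d)g(d\theta)+O\Big(\big(\max_pw_p\cdot\log z\big)^{1/2}\Big).
\]
\end{lemma}

\begin{proof}
Let $\xi_p=-1$ if $p|d$, and $\xi_p=1$ otherwise. Under $\mathbb E$ these are independent random signs. Pairing each $d$ that is coprime to $p$ with $pd$ gives
\[
\mathbb E\,\mu(d)\big((1-\xi_p)\psi(d\theta)+(1+\xi_p)\psi(pd\theta)\big)=0.
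\]
We multiply by $w_p$ and sum over $p$, to obtain
\[
\big|\mathbb E\,\mu(d)(\psi(d\theta)+g(d\theta))\big|\leq\mathbb E\,\sup_\alpha\bigg|\sum_{p\leq z}\xi_pw_p(\psi(\alpha)-\psi(p\alpha))\bigg|.
\]
The inner sum is a right continuous function of $\alpha$ of period $1$, and is linear between consecutive fractions $a/p$. So the supremum is the largest, in absolute value, of at most $2z^2$ one-sided limits. Each of these has the form $\sum_p\xi_pc_p$, where the $c_p$ do not depend on $d$ and $\sum_pc_p^2\leq\sum_pw_p^2\leq\max_pw_p$. The result follows from Hoeffding's inequality and the union bound.
\end{proof}

To evaluate $g$ we use the following classical fact. There is a constant $C\geq2$ such that if $N$ is large and $1/\log N\leq\eta\leq1$ then
\begin{equation}\label{eq:vino}
\bigg|\sum_{N<p\leq2N}e(p\beta)\bigg|\leq\eta\,(\pi(2N)-\pi(N)),
\end{equation}
unless $\|q\beta\|\leq C\eta^{-2}/N$ for some positive integer $q\leq C\eta^{-2}$.\footnote{By Vinogradov's estimate the mean of $e(p\beta)$ is $\ll(\log N)^{-2}$, unless $\beta=a/q+\lambda$ where $(a,q)=1$ and $q,N|\lambda|\leq(\log N)^{O(1)}$. In that case the Siegel--Walfisz theorem shows that it is $\ll1/(\phi(q)(1+N|\lambda|))+(\log N)^{-2}$, and $\phi(q)\gg\sqrt q$. See \cite[Chapters 25 and 26]{Da}.}

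\begin{proof}[Proof of the upper bound in Proposition \ref{prop:primorial}]
Let $J$ be the largest integer with $2^{2J+1}\leq z$, so that $J\asymp\log k$, and let
\[
\epsilon=J^{-1/7},\quad R=\epsilon^{-2}\quad\text{and}\quad K=C\epsilon^{-5}.
\]
For $N=2^j$ with $J<j\leq2J$, let $g_N(\alpha)$ be the mean of $\psi(p\alpha)$ over the primes $p\in(N,2N]$. Let $g$ be the mean of these $J$ functions. The corresponding weights satisfy $w_p\ll2^{-J}$, so the error term in Lemma \ref{lem:dilate} is $O(\epsilon)$.

Fix $\alpha$, and discard those $N$ for which $1/KN<\|q\alpha\|\leq K/N$ for some $q\leq K$. This removes $\ll K\log K\ll\epsilon J$ values of $j$. We claim that for each remaining $N$,
\begin{equation}\label{eq:gN}
g_N(\alpha)=O(\epsilon)+\begin{cases}\psi(\alpha)&\text{if }\|\alpha\|\leq1/KN;\\0&\text{otherwise.}\end{cases}
\end{equation}

Suppose first that $\|q\alpha\|>K/N$ for every $q\leq K$. Then \eqref{eq:vino} holds with $\eta=\epsilon^2$ and $\beta=h\alpha$ for all $1\leq h\leq1/\epsilon$. By the Erd\H os--Tur\'an inequality the points $p\alpha\bmod1$ have discrepancy $O(\epsilon)$. As $\psi$ has mean $0$ and bounded variation, $g_N(\alpha)\ll\epsilon$.

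Otherwise let $q\leq K$ be minimal with $\|q\alpha\|\leq1/KN$. Then $\alpha=a/q+\beta$ where $(a,q)=1$ and $|p\beta|\leq2/qK$ for all $p\leq2N$. If $q=1$ then $\psi(p\alpha)=\psi(\alpha)+(p-1)\beta=\psi(\alpha)+O(\epsilon)$. If $q\geq2$ then $\|pa/q\|\geq1/q$ for $p>N$, and so $\psi(p\alpha)=\psi(pa/q)+O(\epsilon)$. The mean of $\psi(pa/q)$ is $O(\epsilon)$ by the Siegel--Walfisz theorem, since $q\leq\log N$ and $\psi(b/q)$ sums to $0$ over the reduced residues $b\bmod q$. This proves \eqref{eq:gN}.

Averaging over $N$ we deduce that $g(\alpha)=g^*(\alpha)+O(\epsilon)$ for all $\alpha$, where
\[
g^*(\alpha):=\psi(\alpha)\cdot\frac1J\,\#\{J<j\leq2J:\ \|\alpha\|\leq2^{-j}/K\}.
\]
We now compare $g^*(\alpha)$ with $g^*(\ell\alpha)$ for primes $\ell\leq R$. If $\|\alpha\|\leq2^{-J}$ then $\|\ell\alpha\|=\ell\|\alpha\|$ and $|\psi(\ell\alpha)-\psi(\alpha)|\leq R2^{-J}$, so that
\[
g^*(\ell\alpha)-g^*(\alpha)\ll R2^{-J}+\frac{\log R}J\ll\epsilon .
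\]
If $\|\alpha\|>2^{-J}$ then $g^*(\alpha)=0$, and $g^*(\ell\alpha)\neq0$ for at most one $\ell$. For if there were two such primes $\ell,\ell'$, then writing $1=u\ell+u'\ell'$ with $|u|,|u'|\leq R$ would give $\|\alpha\|\leq2R\cdot2^{-J}/K\leq2^{-J}$. So in either case
\begin{equation}\label{eq:invariant}
\frac1{\pi(R)}\sum_{\ell\leq R}|g^*(\alpha)-g^*(\ell\alpha)|\ll\epsilon+\frac1{\pi(R)}\ll\epsilon .
\end{equation}

For each prime $\ell\leq R$, pairing each $d$ that is coprime to $\ell$ with $\ell d$ gives
\[
|\mathbb E\,\mu(d)g^*(d\theta)|\leq\mathbb E\,|g^*(d\theta)-g^*(\ell d\theta)|.
\]
We average over $\ell$ and apply \eqref{eq:invariant} to see that the left side is $O(\epsilon)$. Hence $\delta(P)\ll\epsilon$, by Lemma \ref{lem:dilate} and \eqref{eq:avg}.
\end{proof}

We expect that the lower bound in Proposition \ref{prop:primorial} is the true size of $\delta(P)$. The obstacle to a proof is that a real character might imitate $\mu$ even better than $p^{it}$ does. Suppose that $-q<-4$ is a fundamental discriminant, with character $\chi$ and class number $h$, and that $\chi(p)=-1$ for all $p\leq z$. Dirichlet's class number formula states that $\sum_{a\bmod q}\chi(a)\psi(a/q)=-h$, and so
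\[
\sum_{a\bmod q}\chi(a)G_P(a/q)=-h\prod_{p\leq z}(1-\chi(p))=-2^kh .
\]
This forces $\delta(P)\geq2/q$. An upper bound $\delta(P)\leq\exp(-ck/(\log k)^2)$ would therefore imply that $\chi(p)\neq-1$ for some prime $p\ll\log q\,(\log\log q)^3$. The bound known under the Generalized Riemann Hypothesis is only $p\ll(\log q)^2$.

\section{Largest coefficients of cyclotomic polynomials}

Like Vaughan \cite{Va}, we detect large values of $\Phi_n$ by taking a Mellin transform along a radius of the unit disc. We use the radius that ends at $1$, and evaluate the transform at the complex point $s$ of the previous section.

\begin{proof}[Proof of Proposition \ref{prop:cyclo}]
For $u>0$ let
\[
f(u):=\log\Phi_P(e^{-u})=\sum_{d|P}\mu(P/d)\log(1-e^{-du}).
\]
Integrating term by term, we have for $\operatorname{Re}(w)>0$ that
\[
M(w):=\int_0^\infty f(u)u^{w-1}du=-\mu(P)\Gamma(w)\zeta(1+w)\prod_{p\leq z}(1-p^{-w}).
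\]
In particular $M(\sigma)\ll\sigma^{-2}(1-2^{-\sigma})(1-3^{-\sigma})\ll1$.

As $\Phi_P$ has at most $P$ coefficients, $f(u)\leq B:=\log(PA(P))$ for all $u>0$. Moreover $f(u)\ll e^{-u}$ for $u\geq1$. Writing $|f|=2\max\{f,0\}-f$ we deduce that
\[
|M(s)|\leq\int_0^\infty|f(u)|u^{\sigma-1}du\leq\frac{2B}\sigma+O(1)-M(\sigma)\ll B\log P .
\]
On the other hand $|\Gamma(s)\zeta(1+s)|\geq1$, as $s\to0$. Therefore
\[
\log A(P)+\log P\gg\frac1{\log P}\prod_{p\leq z}|1-p^{-s}|,
\]
and Lemma \ref{lem:product} completes the proof, since $\log P\ll k\log k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:max}]
Let $z$ be the largest prime for which $P(z)\leq x$, so that $\omega(n)\leq k=\pi(z)$ for all $n\leq x$. By the trivial bound for $\Delta(n)$ and Bateman's bound for $A(n)$, both quantities in the corollary are at most $k\log2+\log\log x$. By Propositions \ref{prop:primorial} and \ref{prop:cyclo}, both are at least $k\log2-O(k/(\log k)^2)$. Finally $\log P(z)=\log x+O(\log z)$, and so the prime number theorem gives $z=(1+O((\log\log x)^{-2}))\log x$ and
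\[
k=\frac{\log x}{\log\log x}\bigg(1+\frac1{\log\log x}+O\Big(\frac1{(\log\log x)^2}\Big)\bigg).\qedhere
\]
\end{proof}

\end{document}
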